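# The $SL_N$ and $PGL_N$ skein modules of torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the generic $SL_N$ and $PGL_N$ skein dimensions of every oriented torus bundle over the circle, for every $N$. They agree, which proves the Langlands duality conjecture for skein modules in these cases. The main step is to determine both skein categories of $T^2$ together with the action of Dehn twists. This also proves a conjecture of Gunningham, Jordan and Vazirani.

## 1. Introduction

For $\gamma\in SL_2(\mathbb Z)$, let $M_\gamma$ be the mapping torus of $\gamma$ on $T^2=\mathbb R^2/\mathbb Z^2$. Write $\mathrm{Sk}_G$ and $\mathrm{SkCat}_G$ for skein modules and categories of $\mathrm{Rep}_qG$. We work over an algebraic closure $K$ of $\mathbb C(q)$ and fix $\eta=q^{1/N}$.

Let $\mathcal N_j$ be the finite set of $\gamma$-orbits on $\pi_0\mathrm{Fix}(\gamma^j)$, and give its elements weight $j$. Let $\mathcal B_f$ be the set of multisets in $\bigsqcup_{j\ge1}\mathcal N_j$ of total weight $f$.

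### Previous results

- Bierent, Jordan, Vancraeynest and Vazirani [BJVV] proved $\dim\mathrm{Sk}_{GL_N}(M_\gamma)=|\mathcal B_N|$ and evaluated the Euler exponents $|\mathcal N_j|$.
- Kinnear [Kin] computed $\dim\mathrm{Sk}_{SL_2}(M_\gamma)$ for all $\gamma$.
- Gunningham, Jordan and Vazirani [GJV2] computed $\dim\mathrm{Sk}_{SL_N}(T^3)$. The category $\mathrm{SkCat}_{SL_N}(T^2)$ has $N$ summands, indexed by degree in $\mathbb Z/N$. They identified the degree-zero summand and conjectured a description of the others.
- Kaya [Kay] computed the contribution of the degree-zero summand to $\mathrm{Sk}_{SL_N}(M_\gamma)$ for hyperbolic $\gamma$.
- Ben-Zvi, Gunningham, Jordan and Safronov conjectured that Langlands dual groups have equal skein dimensions. See [Jo, Conjecture 1.1], where some special cases are reported.

To our knowledge, the full $SL_N$ dimension was not known for $N\ge3$ and $\gamma\ne1$.

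### New results

The group $C=\pi_0\mathrm{Fix}(\gamma)\cong\mathrm{Tors}\,H_1(M_\gamma)$ acts on $\mathcal N_j$ and $\mathcal B_f$ by translation. Let $b\in\{1,2,3\}$ be the first Betti number of $M_\gamma$. Let $\varphi_b(h)$ be the number of elements of order $h$ in $(\mathbb Z/h)^b$, and put $\varphi=\varphi_1$.

**Theorem A.** *For all $N\ge1$ and all $\gamma\in SL_2(\mathbb Z)$,*
$$\dim\mathrm{Sk}_{SL_N}(M_\gamma)=\dim\mathrm{Sk}_{PGL_N}(M_\gamma)=\sum_{h\mid N}\varphi_b(h)\,\bigl|\mathcal B_{N/h}/hC\bigr|.\tag{1}$$
*If $|\mathrm{tr}\,\gamma|>2$, this number equals*
$$\frac1{|\mathrm{tr}\,\gamma-2|}\sum_{\alpha\in H^1(M_\gamma;\mathbb Z/N)}\dim\mathrm{Sk}_{GL_{N/\mathrm{ord}(\alpha)}}(M_\gamma).\tag{2}$$

By Burnside's lemma, the orbit numbers in (1) are given by averages of Euler products:
$$\sum_{f\ge0}|\mathcal B_f/hC|\,z^f=\frac1{|C|}\sum_{x\in C}\ \prod_{j\ge1}\ \prod_{O\in\mathcal N_j/\langle hx\rangle}(1-z^{j|O|})^{-1}.$$
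For example, $\mathrm{tr}\,\gamma=4$ gives dimensions $8,20,90,264,1060$ for $N=2,\dots,6$. For $\gamma=1$, formula (1) is that of [GJV2]. For hyperbolic $\gamma$, its term $h=1$ is the number computed in [Kay].

To describe the categories, put $\langle a,a'\rangle=a_1a_2'-a_2a_1'$ on $\mathbb Z^2$, and set
$$\Lambda_{f,k}=(\mathbb Z^2)^f/\{(ka,\dots,ka):a\in\mathbb Z^2\},\qquad |u|=\sum_iu_i,\qquad \omega(u,v)=f\sum_i\langle u_i,v_i\rangle-\langle|u|,|v|\rangle .$$
Let $A_{f,k}(\eta)$ be the algebra with basis $m_u$ $(u\in\Lambda_{f,k})$ and product $m_um_v=\eta^{\omega(u,v)}m_{u+v}$. The group $S_f\times SL_2(\mathbb Z)$ acts by permuting the basis. For $f\mid N$, the group $H=(\mathbb Z/N)^2$ acts on $A_{f,1}$ by $h(m_u)=\bar h(u)m_u$, where $\bar h(u)=\exp(2\pi i\langle h,|u|\rangle/f)$.

**Theorem B.** *There are Morita equivalences, equivariant for Dehn twists,*
$$\mathrm{SkCat}_{SL_N}(T^2)\sim\prod_{fk=N}\bigl(A_{f,k}(\eta)\rtimes S_f\bigr)^{\times\varphi(k)},$$
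$$\mathrm{SkCat}_{PGL_N}(T^2)\sim\prod_{fk=N}\bigl(A_{f,1}(\eta^{k^2})\rtimes(S_f\times H)\bigr)^{\times\varphi(k)}.$$

The central elements $m_{(a,\dots,a)}$ split $A_{f,k}(\eta)$ into $k^2$ factors. Rescaling monomials identifies each factor $S_f$-equivariantly with $A_{f,1}(\eta)$. By [GJV1], $A_{f,1}(\eta)^{S_f}$ is the $SL_f$ skein algebra at parameter $\eta^f=q^{1/k}$. Thus $\mathrm{SkCat}_{SL_N}(T^2)$ consists, up to Morita equivalence, of $k^2\varphi(k)$ copies of the $SL_{N/k}$ skein algebra for each $k\mid N$. This is the conjecture of [GJV2, §1.3], with the parameter of each factor specified as $q^{1/k}$.

The proof identifies each summand with a simple quotient of a double affine Hecke algebra (DAHA), and then runs Euclid's algorithm on $(N,n)$, where $n$ is the number of strands. Removing a determinant strand gives $(N,n)\to(N,n-N)$. The shift isomorphism gives $(N,n)\to(N-n,n)$. The simple quotients are analogues of the minimal-support quotients of rational Cherednik algebras [Wi, EGL].

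### Conventions on equivariance

We place all objects of a skein category in a fixed disc. Let $\tau_1,\tau_2$ be Dehn twists supported away from the disc, acting on $H_1(T^2)$ by
$$(a_1,a_2)\mapsto(a_1-a_2,a_2),\qquad (a_1,a_2)\mapsto(a_1,a_2-a_1).$$
Write $\gamma$ as a word in them. By [GJS, Kin],
$$\mathrm{Sk}_G(M_\gamma)=HH_0^\gamma(\mathrm{SkCat}_G(T^2)).$$
This space is dual to the space of *twisted traces*, the functionals satisfying $\mathrm{tr}(aa')=\mathrm{tr}(a'\gamma(a))$.

Our equivariant equivalences are composites of equivariant isomorphisms and of passages between an algebra $A$ and a corner $\epsilon A\epsilon$. Here $\epsilon$ is an invariant idempotent that is *full*, meaning $A\epsilon A=A$. For a category we pass to the endomorphisms of an invariant generator. These steps preserve $HH_0^\gamma$.

A *marked algebra* is a $\mathbb Z^2$-graded algebra with automorphisms $\tau_1,\tau_2$ acting on degrees as above. In a *marked equivalence*, all isomorphisms are graded and all idempotents have degree zero.

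A *rescaling* of the marking multiplies $\tau_1$ by $\alpha^{a_2}$ and $\tau_2$ by $\alpha'^{a_1}$ in degree $a$. It is undone by conjugating with the automorphism $\alpha^{a_1}\alpha'^{a_2}$, so it does not change the isomorphism class of a marked algebra.

## 2. Double affine Hecke algebras

### 2.1. Definitions

Fix $n\ge1$, elements $p,t\in K^\times$ with $p$ not a root of unity, and a root $t^{1/2}$. Put
$$[n]=\{1,\dots,n\},\qquad R=K[X_1^{\pm1},\dots,X_n^{\pm1}],\qquad \Gamma=R^{S_n},\qquad X_{i+n}=p^{-1}X_i.$$

Let $\widehat S_n$ be the group of bijections $w$ of $\mathbb Z$ with $w(i+n)=w(i)+n$. It acts on $R$ by $w(X_i)=X_{w(i)}$. It contains the simple reflections $s_i$, the rotation $\pi:i\mapsto i+1$, and the translations $\theta_i:X_i\mapsto pX_i$. Put $\theta_J=\prod_{i\in J}\theta_i$.

The DAHA $\mathbb H=\mathbb H_n(p,t)\subset K(X)\rtimes\widehat S_n$ is generated by $R$, $\pi^{\pm1}$ and
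$$T_i=t^{1/2}+c_t(X_i/X_{i+1})(s_i-1),\qquad c_t(z)=t^{-1/2}\frac{tz-1}{z-1}.$$
We use the following standard facts [Ch].

- The $T_w$, $w\in\widehat S_n$, form an $R$-basis on either side. The defining relations are those of the extended affine Hecke algebra, with $(T_i-t^{1/2})(T_i+t^{-1/2})=0$, together with
$$\pi X_i\pi^{-1}=X_{i+1}=T_iX_iT_i,\qquad T_iX_j=X_jT_i\quad(j\not\equiv i,i+1).$$
- The elements $Y_i=T_i\cdots T_{n-1}\pi^{-1}T_1^{-1}\cdots T_{i-1}^{-1}$ are the commuting Bernstein generators of that affine Hecke algebra, and $Y_1\cdots Y_r=T_{\theta_{[r]}}$.
- There is an anti-involution $\iota$ fixing $T_1,\dots,T_{n-1}$ and exchanging $X_i$ with $Y_i^{-1}$.

We mark $\mathbb H$ as follows. Set $\deg X_i=(1,0)$ and $\deg Y_i=(0,1)$. Let $\tau_1$ fix $K(X)\rtimes S_n$ and send $\theta_i$ to $\theta_iX_i^{-1}$, so that $\tau_1(\pi)=X_1\pi$. Put $\tau_2=\iota\tau_1\iota$.

**Lemma 2.1.** *$\mathbb H$ is left and right Noetherian.*

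*Proof.* Filter by the length $l(w)$. In $\mathrm{gr}\,\mathbb H$ we have $T_wg=w(g)T_w$ for $g\in R$. The product $T_wT_{w'}$ is $T_{ww'}$ if lengths add, and zero otherwise. So $R$, the $T_{\theta_J}$ and $T_{\theta_{[n]}}^{-1}$ generate a quotient of a Noetherian skew polynomial ring.

Suppose the entries of $\mu\in\mathbb Z^n$ have a gap of size at least $2$, and let $J$ index the entries above it. The length formula gives $l(\theta^\mu w)=l(\theta_J)+l(\theta_J^{-1}\theta^\mu w)$ for $w\in S_n$. Hence $\mathrm{gr}\,\mathbb H$ is a finite left module over this subring. Apply $\iota$ for the other side. ∎

### 2.2. Spherical subalgebras

Let $\epsilon^+$ be the symmetrizer of the finite Hecke algebra. Let $\epsilon_r$ be the antisymmetrizer on the first $r$ strands, and put $\epsilon^-=\epsilon_n$. We write $e_r$ for elementary symmetric functions.

For any $t$, let $\mathbb S_n(p,t)$ be the algebra of difference operators on $\Gamma$ generated by $\Gamma$, the Macdonald operators
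$$D_r=\sum_{|J|=r}\ \prod_{i\in J,\,j\notin J}c_t(X_i/X_j)\ \theta_J\qquad(1\le r\le n),$$
and $D_n^{-1}$. The next proof adapts the argument with dressed minuscule operators in [BFN].

**Lemma 2.2.** *If $t$ is not a root of unity, or $t^{1/2}=1$, then $\epsilon^+\mathbb H\epsilon^+=\mathbb S_n(p,t)$.*

*Proof.* The corner acts faithfully on $\Gamma$ by difference operators, and $e_r(Y)$ acts as $D_r$ [Ch]. So it contains $\mathbb S_n$.

For weakly increasing $\mu\in\mathbb Z^n$, let $w_\mu$ be the shortest element of $S_n\theta^\mu S_n$. Let $S_\mu$ be the stabilizer of $\mu$ and $\epsilon_\mu$ its symmetrizer. Then $T_{w_\mu}\epsilon^+=\epsilon_\mu T_{w_\mu}\epsilon^+$ and $\epsilon_\mu R\epsilon_\mu=R^{S_\mu}\epsilon_\mu$. So the corner is spanned by the elements $\epsilon^+gT_{w_\mu}\epsilon^+$ with $g\in R^{S_\mu}$.

The coefficient of $w$ in $T_w$ is the product of the factors $c_t(X_i/X_j)$ over the inversions of $w^{-1}$. Also, $\epsilon^+$ is proportional to $\sum_{w\in S_n}w\circ\prod_{i>j}c_t(X_i/X_j)$. Hence the coefficient of $\theta^\mu$ in $\epsilon^+gT_{w_\mu}\epsilon^+$ is a nonzero constant times $gc_\mu$, where
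$$c_\mu=\prod_{\mu_i>\mu_j}\ \prod_{k=0}^{\mu_i-\mu_j-1}c_t(p^kX_i/X_j).$$
All other shifts that occur are permutations of $\mu$ or are lower in dominance order. By induction, it suffices to realize each leading coefficient $gc_\mu$ in $\mathbb S_n$.

Taking the commutator with $\sum_iX_i^k$ multiplies the $\theta_J$-term of $D_r$ by $(1-p^k)\sum_{i\in J}X_i^k$. Thus $\mathbb S_n$ contains $D_r$ with any symmetric Laurent polynomial in $(X_i)_{i\in J}$ inserted in its terms. Write $\theta^\mu$ as a power of $\theta_{[n]}$ times a product of $\theta_J$ with nested $J$. The corresponding products of these operators have leading coefficients spanning $R^{S_\mu}c_\mu$. ∎

In particular, $\mathbb S_n(p,1)$ is the algebra of $S_n$-invariants of the simple quantum torus $R\rtimes\mathbb Z^n$. The units of this torus are scalar multiples of monomials, so the action is outer and the smash product is simple [Mon, Ch. 2]. Hence the averaging idempotent is full and $\mathbb S_n(p,1)$ is simple.

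**From now on, in $\mathbb H_n(p,t)$ the parameter $t$ is not a root of unity.** We need the following equivariant form of the well-known shift isomorphism, which is also used in [GJV1].

**Lemma 2.3.** *There is an isomorphism $\epsilon^-\mathbb H_n(p,t)\epsilon^-\cong\mathbb S_n(p,pt)$ that fixes $\Gamma$, sends $e_r(Y)$ to $D_r$, and commutes with $\tau_1$.*

*Proof.* The presentation of $\mathbb H$ is unchanged by $t^{1/2}\mapsto-t^{-1/2}$, which exchanges $\epsilon^+$ and $\epsilon^-$. So the corner is $\mathbb S_n(p,t^{-1})$. The function
$$\kappa(z)=\frac{c_{pt}(z)}{c_{t^{-1}}(z)}=\pm p^{-1/2}\,\frac{ptz-1}{z-t}$$
satisfies $\kappa(z)\kappa(p^{-1}z^{-1})=1$. Therefore $\theta_i\mapsto\prod_{j\ne i}\kappa(X_i/X_j)\,\theta_i$ defines an automorphism of $K(X)\rtimes\mathbb Z^n$ fixing $K(X)$. It commutes with $\tau_1$, and takes $D_r$ at $t^{-1}$ to $D_r$ at $pt$. ∎

In all these algebras $\iota$ exchanges the generators $D_r$ and $e_r(X^{-1})$. So the isomorphism commutes with $\iota$ and is marked. When $pt$ is a root of unity, we use it to define the marking.

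### 2.3. Weights

Extend a point $x\in(K^\times)^n$ to a sequence by $x_{i+n}=p^{-1}x_i$, and put $(wx)_{w(i)}=x_i$. A *weight* of a module is the eigenvalue of an eigenvector for $R$, or for $\Gamma$ in the spherical case. A $\Gamma$-weight is a multiset $[x]=\{x_1,\dots,x_n\}$. For a two-sided ideal $I\subset\mathbb H$, let $Z(I)$ be the zero set of $I\cap R$.

The intertwiners $\Phi_i=(tX_i-X_{i+1})s_i$ lie in $\mathbb H$. Their products $\Phi_w$ along reduced words, with $\Phi_\pi=\pi$, satisfy $\Phi_wg=w(g)\Phi_w$. Up to a nonzero constant,
$$\Phi_{w^{-1}}\,g\,\Phi_w=w^{-1}(g)\prod_{i<j,\ w(i)>w(j)}(tX_i-X_j)(tX_j-X_i)\qquad(g\in R),\tag{3}$$
where pairs are taken modulo simultaneous shift by $n$. Call $w$ *free at $x$* if the product does not vanish at $x$.

**(W1)** If $w$ is free at $x$, and $x$ is a weight of a module or a point of $Z(I)$, then so is $wx$. This follows from (3).

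**(W2)** The point $\theta_Jx$ is obtained by multiplying $x_i$ by $p^{-1}$ for $i\in J$. The inversions of $\theta_J$ are the pairs $(j,i)$ with $i\in J$, $i-n<j<i$ and $j\notin J+n\mathbb Z$.

**(W3)** Suppose there are no $1\le i<j\le n$ with $x_j=t^{\mp1}x_i$. Then a finite-dimensional module $M$ over $\mathcal H=\langle R,T_1,\dots,T_{n-1}\rangle$ has weight $x$ if and only if $\epsilon^\pm M$ has weight $[x]$.

Indeed, Kato's cyclicity criterion [Kat] says that under this hypothesis $\mathcal H\otimes_RK_x$ is generated by its $\epsilon^\pm$-part. Since $\epsilon^\pm\mathcal H\epsilon^\pm\cong\Gamma$, only one simple module with central character $[x]$ has nonzero $\epsilon^\pm$-part.

**(W4)** Call $x$, or $[x]$, *regular* if the $x_i$ $(i\in\mathbb Z)$ are distinct. Then $\mathbb H\otimes_RK_x$ has the eigenbasis $\Phi_w\otimes1$, with distinct weights. It therefore has a unique simple quotient $L(x)$, whose weights are the $wx$ with $w$ free at $x$.

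Every simple module over a corner is the corner of a simple module. So by (W3), there is exactly one simple $\epsilon^\pm\mathbb H\epsilon^\pm$-module with a given regular weight. It is $\epsilon^\pm L(x)$, for an ordering $x$ as in (W3).

**Lemma 2.4.** *Let $\xi$ be a root of unity of order $\ell$, and let $n=\ell f$. There is a marked surjection*
$$\mathrm{res}:\mathbb S_n(p,\xi)\to\mathbb S_f(p^\ell,1),$$
*where degrees in the target are multiplied by $\ell$. It does not kill $e_\ell(X)$. Its kernel is the annihilator of the simple module with weight $\chi$, for any regular multiset $\chi$ with $\xi\chi=\chi$.*

*Proof.* Restrict symmetric functions to unions of $f$ cosets of $\langle\xi\rangle$. Let $U_j$ be the product of the elements of the $j$th coset. Then $e_{\ell r}(X^{\pm1})$ restricts to $e_r(U^{\pm1})$, and the other $e_r(X^{\pm1})$ restrict to zero.

On this locus, the coefficient of $\theta_J$ in $D_r$ vanishes unless $J$ is a union of cosets. For a union of $r'$ cosets it equals $(\xi^{-\ell^2/2})^{r'(f-r')}$, which is the $r'$th power of a fixed sign. Absorb this sign into the shift operators of the target. Then $D_{\ell r}$ restricts to $D_r$, and the other $D_r$ restrict to zero.

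This defines $\mathrm{res}$, and on generators it commutes with $\tau_1$ and $\iota$. The target is simple and has a simple module with any prescribed weight. The last assertion follows from Lemma 2.3 and the uniqueness in (W4). ∎

## 3. A simple quotient of the DAHA

Assume now that
$$p^Nt^n=1,\qquad N,n\ge1.$$
Let $f$ be the largest common divisor of $N$ and $n$ with $p^{N/f}t^{n/f}=1$. Then $t$ has order $n/f$ modulo $p^{\mathbb Z}$. The relation and the number $f$ are preserved by the two moves
$$(N,n,p,t)\to(N,n-N,pt,t)\quad(n>N),\qquad (N,n,p,t)\to(N-n,n,p,pt)\quad(N>n).$$
Choose a homomorphism $\nu:K^\times\to\mathbb Q$ with $\nu(t)=1$. Then $\nu(p)=-n/N$.

Call a nonzero $\mathbb H$-module *bounded* if it is a sum of finite-dimensional generalized weight spaces, and the ratios $x_i/x_j$ $(i,j\in[n])$ of its weights take only finitely many values.

**Lemma 3.1.** *If $f\ge2$, there is no bounded module.*

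*Proof.* Let $M$ be bounded, and let $r_0$ be maximal with $\epsilon_{r_0}M\ne0$. We first show that $r_0=\min(N,n)$, by a multiplicative version of a trace argument in [BEG].

Fix $0<r<n$ and put $\Pi=X_{r+1}\cdots X_n$. We have $Y_1\cdots Y_r=T_w\pi^{-r}$, where $w\in S_n$ is addition of $r$ modulo $n$. Also $T_wX_1\cdots X_{n-r}T_{w^{-1}}=\Pi$. With $B=T_wT_{w^{-1}}$, this gives
$$(Y_1\cdots Y_r)\,\Pi\,(Y_1\cdots Y_r)^{-1}=\Pi B^{-1},\qquad \pi^{-n}\,\Pi\,\pi^n=p^{n-r}\Pi .$$

Let $U_k\subset\epsilon_rM$ be the generalized eigenspace of $X_1\cdots X_n$ with eigenvalue $\alpha p^{-k}$, where $\alpha$ is chosen with $U_0\ne0$. The operator $Y_n$ identifies $U_k$ with $U_{k+1}$, so these spaces have a common finite dimension $d$. For $a_k=\nu\det(\Pi|U_k)$ we obtain
$$a_{k+r}-a_k=\nu\det(B|U_{k+r}),\qquad a_{k+n}-a_k=(n-r)dn/N .$$
Computing $a_{rn}-a_0$ in both ways gives:
$$\text{the mean of }\nu\text{ over the eigenvalues of }B\text{ on }\bigoplus_{j=1}^nU_{jr}\text{ is }\frac{r(n-r)}N.\tag{4}$$

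The element $B$ is the double braiding of the first $r$ strands with the others. On a constituent $S^\mu\otimes S^{\mu'}$ of a Specht module $S^\lambda$, it acts by $t^{c(\lambda)-c(\mu)-c(\mu')}$, where $c$ is the sum of contents.

If $r_0<n$, take $r=r_0$. The relevant $\lambda$ have exactly $r$ rows, with $\mu=(1^r)$ and $\mu'=\lambda-(1^r)$. So $B=t^{n-r}$, and (4) gives $r_0=N$.

If $r_0=n$, take $r=n-1$. The eigenvalues of $B$ lie in $\{t,t^{1-n}\}$, and the second occurs for suitable $\alpha$. So (4) gives $(n-1)/N<1$, that is, $N\ge n$. This proves $r_0=\min(N,n)$.

We now induct on $N+n$.

*Case $n>N$.* The nonzero space $\epsilon_NM$ is preserved by $X_j,Y_j,T_j$ with indices beyond the first $N$ strands. The rotation of the last $n-N$ strands is $\pi'=T_N\cdots T_1\pi$. It conjugates $X_j$ to $X_{j+1}$ for $N<j<n$, and
$$\pi'X_n\pi'^{-1}=p^{-1}X_{N+1}(T_N\cdots T_1T_1\cdots T_N)^{-1}.$$
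Since $\epsilon_{N+1}M=0$, the Jucys–Murphy element in parentheses acts on $\epsilon_NM$ by $t$. So $\epsilon_NM$ is a bounded $\mathbb H_{n-N}(pt,t)$-module, contrary to induction.

*Case $n<N$.* Put $\mathbb H'=\mathbb H_n(p,pt)$ and $\mathbb S=\epsilon^+\mathbb H'\epsilon^+$. By Lemma 2.3 we can form the nonzero module $M'=\mathbb H'\epsilon^+\otimes_{\mathbb S}\epsilon^-M$. The right ideal $\mathbb H'\epsilon^+\mathbb H'$ is finitely generated, so $\mathbb H'\epsilon^+$ is a finite right $\mathbb S$-module. Thus $M'$ has a finite filtration by $R$-modules that are quotients of $\widehat S_n$-twists of $R\otimes_\Gamma\epsilon^-M$. It is bounded, contrary to induction.

*Case $n=N$.* Here $\xi=pt$ has order $\ell=n/f<n$. Order a weight of $\epsilon^-M$ by decreasing $\nu$. By (W3), the result $x$ is a weight of $M$. Let $J$ index the entries of maximal $\nu$.

Suppose $J\ne[n]$. By (W2), the inversions of $\theta_J$ involve only the ratios $p^{-1}x_i/x_j$ with $i\in J$ and $j\in[n]\setminus J$, and these have $\nu>1$. So all $\theta_J^kx$ with $k\ge0$ are weights, contradicting boundedness.

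Hence $\nu$ is constant on the entries of every weight of $\epsilon^-M$. Since $D_r$ shifts exactly $r$ entries, it acts by zero for $0<r<n$. Applying $\iota$, we find that $e_1(X),\dots,e_{n-1}(X)$ generate a proper ideal $\mathfrak a$ of $\mathbb S_n(p,\xi)$.

The quotient by $\mathfrak a$ is graded, and $e_n(X)$ is a homogeneous unit of nonzero degree. So $e_n(X)-1$ has no left inverse there. The quotient therefore has a simple module with a weight $\chi$ satisfying $\prod_i(1+z\chi_i)=1+z^n$. This weight is regular and $\xi$-invariant. Lemma 2.4 gives $\mathfrak a\subset\ker(\mathrm{res})$, which contradicts $e_\ell(X)\in\mathfrak a$. ∎

We now introduce a version of the wheel condition of [FJMM]. For $\sigma\in\widehat S_n$ with $\sigma(i)>i$ for all $i$, put
$$W_\sigma=\{x:x_{\sigma(i)}=tx_i\text{ for all }i\},\qquad W=\bigcup_\sigma W_\sigma .$$
Multiplying the equations shows that $W_\sigma\ne\emptyset$ forces $\sum_{i\in[n]}(\sigma(i)-i)=nN$. So the union is finite and $W$ is closed.

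A *cluster* of $x$ is a maximal subset of $[n]$ whose entries lie in one coset of $\langle p,t\rangle$. For $x\in W$, each cluster has size divisible by $n/f$, and $x$ is regular exactly when it has $f$ clusters.

Let $W^{\rm reg}$ be the set of regular points of $W$, and let $x\in W^{\rm reg}$. Then $\sigma$ is unique, and $W_\sigma$ is obtained from $x$ by scaling its $f$ clusters independently. The only pairs of entries with ratio $t$ are the pairs $(i,\sigma(i))$. Consequently
$$wx\in W\iff w\text{ is free at }x.\tag{5}$$

**Proposition 3.2.** *There is exactly one proper ideal $I\subset\mathbb H$ with $Z(I)\subset W$. It is the annihilator of $L(x)$ for every $x\in W^{\rm reg}$. In particular, $Q(N,n;p,t)=\mathbb H/I$ is simple.*

*Proof.* By (W4) and (5), each of these annihilators has the required property. Simplicity follows from uniqueness, which we now prove.

*Step 1: if $I$ is proper and $Z(I)\subset W$, then $Z(I)\supset W^{\rm reg}$.*

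Choose a point of $Z(I)$ with the largest number of clusters. Choose an irreducible component through it, with prime ideal $\mathfrak q$. Points of this component outside a countable union of proper closed subsets have the same number of clusters.

The localization $(\mathbb H/I)\otimes_RR_{\mathfrak q}$ is nonzero, and $\mathfrak q$ acts nilpotently on it. It is generated by $1$ as a bimodule, so $1$ is nonzero in its reduction modulo $\mathfrak q$. Now $\mathbb H/I$ is a countable union of finite right $R$-modules, and $K$ is uncountable. By generic freeness, we can choose $x\in Z(I)$ with the largest number of clusters and with
$$M=(\mathbb H/I)\otimes_RK_x\ne0 .$$
The weights of $M$ lie in $Z(I)\cap\widehat S_nx$. Its generalized weight spaces are finite-dimensional, because $x$ has finite stabilizer.

Suppose $x$ is not regular. Then it has a cluster of size $m=f'n/f$ with $f'\ge2$. After a free permutation, this cluster is $[m]$. Let $M'$ be the sum of the generalized weight spaces whose last entries are $x_{m+1},\dots,x_n$.

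As in Lusztig's reduction [Lu], $M'$ is an $\mathbb H_m(p,t)$-module. To see this, note that $s_i=(tX_i-X_{i+1})^{-1}\Phi_i$ is defined on any generalized weight space where $i$ and $i+1$ lie in different clusters. So $\pi'=\pi s_{n-1}\cdots s_m$ acts invertibly on $M'$. The relations of $\mathbb H_m$ among $\pi'$, $X_1,\dots,X_m$ and $T_1,\dots,T_{m-1}$ hold in $K(X)\rtimes\widehat S_n$. They become identities in $\mathbb H_n$ after clearing denominators that are invertible on these weight spaces.

Suppose the $\nu$-values of the first $m$ entries of a weight $y$ of $M'$ have a gap larger than $1$. Let $J$ index the entries above the gap. By (W1) and (W2), $\theta_J^ky\in Z(I)$ for all $k\ge0$. The Zariski closure of these points contains a point with more clusters, which is impossible. So there are no such gaps. The ratios of these entries lie in finitely many cosets of $p^{\mathbb Z}$, so $M'$ is bounded. This contradicts Lemma 3.1.

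Thus $x$ is regular. Translating a cluster is free, so by Zariski closure $Z(I)$ contains all scalings of the clusters of $x$. Every point of $W^{\rm reg}$ is $\widehat S_n$-conjugate to such a scaling. Now (5) and (W1) finish Step 1.

*Step 2.* Fix $x\in W^{\rm reg}\cap W_\sigma$, and let $\mathfrak p=(X_{\sigma(i)}-tX_i)_i$ be the prime ideal of $W_\sigma$. *For $I$ as in Step 1, we have $I\cap R\subset\mathfrak p$, with equality after localizing at $x$.*

The inclusion follows from Step 1. If $n=f$, then $\mathfrak p=0$ and we are done. Otherwise, fix $i$ and choose distinct real numbers $r_j$ with $r_{j+n}=r_j+1$, such that $r_{\sigma(j)}-r_j<0$ exactly when $j\equiv i\pmod n$. This is possible because the only constraint on these differences is that they sum to $N/f$ along each cycle of $\sigma$ modulo $n$.

Let $w\in\widehat S_n$ sort the $r_j$. By (5), $wx\notin W$, so some $g\in I\cap R$ has $g(wx)\ne0$. By (3), the element $\Phi_{w^{-1}}g\Phi_w\in I$ is $X_{\sigma(i)}-tX_i$ times a polynomial that does not vanish at $x$.

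*Step 3: uniqueness.* Let $I$ and $I'$ both be as in Step 1. Put $\Sigma=\{h\in R:h(x)\ne0\}$. We claim that each $a\in I'$ satisfies $ah\in I$ for some $h\in\Sigma$.

Since $x$ is regular, after right multiplication by an element of $\Sigma$ we can write $a=\sum_w\Phi_wg_w$ with $g_w\in R$. The operation $a\mapsto ga-a\,w'^{-1}(g)$ kills the $w'$-term and multiplies the $w$-term by $w^{-1}(g)-w'^{-1}(g)$. The points $wx$ are distinct, so we can isolate each term: $\Phi_wg_wh_w\in I'$ for some $h_w\in\Sigma$.

If $w$ is free at $x$, multiply on the left by $\Phi_{w^{-1}}$. Step 2 for $I'$ gives $g_w\in\mathfrak p$, and Step 2 for $I$ gives $g_w\Sigma\cap I\ne\emptyset$. If $w$ is not free at $x$, choose $g\in I\cap R$ with $g(wx)\ne0$. Then $\Phi_w\,w^{-1}(g)=g\Phi_w\in I$ and $w^{-1}(g)\in\Sigma$. This proves the claim.

By Lemma 2.1, $I'$ is a finitely generated left ideal. So $I'h\subset I$ for a single $h\in\Sigma$. The two-sided ideal $\{a:I'a\subset I\}$ contains $I$ and $h$, so by Step 1 it is not proper. Hence $I'\subset I$, and by symmetry $I'=I$. ∎

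**Proposition 3.3.** *Let $Q=Q(N,n;p,t)$.*

1. *If $n>N$, then $\epsilon_N\ne0$ in $Q$.*
2. *If $n<N$, the shift isomorphism induces $\epsilon^-Q\epsilon^-\cong\epsilon^+Q(N-n,n;p,pt)\epsilon^+\ne0$.*
3. *If $n=N$ and $pt$ has order $\ell$, then $\mathrm{res}$ induces $\epsilon^-Q\epsilon^-\cong\mathbb S_{N/\ell}(p^\ell,1)$.*

*Proof.* Form a multiset $\chi$ from $f$ cycles $(y_a)_{a\in\mathbb Z/(n/f)}$ lying in distinct cosets of $\langle p,t\rangle$, with
$$y_{a+1}=tp^{k_a}y_a,\qquad k_a\ge0,\qquad \sum_a k_a=N/f.$$
An ordering of $\chi$ lies in $W^{\rm reg}$ provided $y_a$ precedes $y_{a+1}$ whenever $k_a=0$. These are the only pairs in $\chi$ with ratio $t$.

(1) Take all $k_a\in\{0,1\}$. Then $\chi$ consists of $N$ strings $y,ty,t^2y,\dots$. Choose an ordering $x\in W^{\rm reg}$ that starts with their $N$ initial terms. Applying (W3) to the first $N$ strands gives $\epsilon_NL(x)\ne0$.

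(2) Take all $k_a\ge1$. Then $\chi$ has the same form for the parameter $pt$, with exponents $k_a-1$. By (W3), both $\epsilon^-L(x)$ for $t$ and $\epsilon^+L(x')$ for $pt$ have weight $\chi$, where $x,x'$ are orderings in the respective sets $W^{\rm reg}$. By (W4) these are isomorphic $\mathbb S_n(p,pt)$-modules. By Proposition 3.2, the two corners are the quotients by their annihilators.

(3) Take all $k_a=1$, and apply Lemma 2.4 to $\epsilon^-L(x)$. ∎

## 4. Twisted traces on quantum tori

Let $\Lambda=\Lambda_{f,k}$ and $g\in S_f\times SL_2(\mathbb Z)$. The form $\omega$ is nondegenerate on $\Lambda_{\mathbb Q}=\Lambda\otimes\mathbb Q$. Let $\Lambda[g]\subset\Lambda$ be the preimage of $(1-g)\Lambda_{\mathbb Q}=\ker(1-g)^\perp$. Thus $\Lambda[g]/(1-g)\Lambda$ is the torsion subgroup of $\Lambda/(1-g)\Lambda$.

For $u\in\Lambda[g]$ with image $(1-g)y$, put $\beta(u)=\omega(y,gy)$. This is independent of $y$. Fix compatible rational powers of $\eta$. The normalization in the next lemma follows [GJV2, Kin].

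**Lemma 4.1.** *Let $\psi$ be a character of $\Lambda$ of finite order. The functionals on $A_{f,k}(\eta)$ satisfying*
$$\mathrm{tr}(m_vm_u)=\psi(v)\,\mathrm{tr}(m_um_{gv})$$
*are exactly those supported on $\Lambda[g]$ and given there by $\mathrm{tr}(m_u)=\eta^{\beta(u)}F(u)$, where*
$$F(u+(1-g)v)=\psi(v)F(u).$$

*Proof.* If $gv=v$ and $\mathrm{tr}(m_u)\ne0$, the relation gives $\eta^{2\omega(v,u)}=\psi(v)$. Hence $\omega(v,u)=0$, which gives the support condition.

In general the relation reads
$$\mathrm{tr}(m_{u+v})=\psi(v)\,\eta^{\omega(u,v+gv)}\,\mathrm{tr}(m_{u+gv}).$$
If $u+gv=(1-g)y$, then $u+v=(1-g)(y+v)$, and
$$\omega(u,v+gv)=\omega(y,gv)+\omega(v,gy)+\omega(v,gv)=\beta(u+v)-\beta(u+gv).\qquad∎$$

For a finite group $\mathcal G$, a $\gamma$-twisted trace on $A\rtimes\mathcal G$ is the same as a family of functionals $\mathrm{tr}_x(a)=\mathrm{tr}(ax)$, $x\in\mathcal G$, satisfying
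$$\mathrm{tr}_x(aa')=\mathrm{tr}_x\bigl(a'\cdot x\gamma(a)\bigr),\qquad \mathrm{tr}_{yx\gamma(y)^{-1}}(y(a))=\mathrm{tr}_x(a)\quad(y\in\mathcal G).\tag{6}$$

Let $\Delta(f,k)$ be the number of $S_f$-orbits of pairs $(w,u)$ with $w\in S_f$ and $u\in\mathrm{Tors}\bigl(\Lambda_{f,k}/(1-w\gamma)\Lambda_{f,k}\bigr)$.

**Proposition 4.2.** *Let $fk=N$. For both $A_{f,k}(\eta)\rtimes S_f$ and $A_{f,1}(\eta^{k^2})\rtimes(S_f\times H)$, the space $HH_0^\gamma$ has dimension $\Delta(f,k)$.*

*Proof.* The function $\beta$ is compatible with conjugation by $S_f$. So for the first algebra, Lemma 4.1 and (6) identify twisted traces with invariant functions on the pairs $(w,u)$.

For the second algebra, put $\Lambda=\Lambda_{f,1}$, $\Lambda'=\Lambda_{f,k}$ and $g=w\gamma$. For $x=(w,h)$, the solutions of the first equation in (6) have as a basis the characters $F$ of $\Lambda[g]$ with $F((1-g)v)=\bar h(gv)$. Let $\Xi_w$ be the group of these pairs $(h,F)$.

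The group $S_f\times H$ permutes these basis vectors, and $h'\in H$ acts on $\Xi_w$ by translation by $((1-\gamma)h',\bar h'^{-1})$. It therefore suffices to give isomorphisms
$$\Lambda'[g]/(1-g)\Lambda'\cong\Xi_w/H$$
compatible with $S_f$.

For $z\in\Lambda_{\mathbb Q}=\Lambda'_{\mathbb Q}$, put $F_z(u)=\exp(2\pi i\,\omega(z,u)/f)$. The map $y\mapsto|y|$ is a surjection $\Lambda'\to H$, and $F_y=\overline{|y|}^{\,-1}$. Its kernel $\Lambda^0\cong\{y\in(\mathbb Z^2)^f:\sum y_i=0\}$ embeds in $\Lambda_{\mathbb Q}$ as the dual lattice of $\Lambda$ under $\omega/f$.

Given $y\in\Lambda'[g]$, write its image as $(1-g)z$, and send $y$ to $(|y|,F_z|_{\Lambda[g]})$. This does not depend on $z$. It lies in $\Xi_w$ because $\omega(z,(1-g)v)=-\omega(y,gv)$.

This homomorphism is onto. If $(h,F)\in\Xi_w$, then $F$ has finite order, so it is the restriction of some $F_z$. Then $F_{(1-g)z}=\bar h^{-1}$, so $(1-g)z$ is the image of some $y\in\Lambda'$ with $|y|=h$.

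If $y$ is in the kernel, we may choose $z\in\Lambda^0$, because $\Lambda[g]$ is a direct summand of $\Lambda$. So the kernel is $(1-g)\Lambda^0$. Finally, $(1-g)y'$ maps to the translation given by $h'=|y'|$. This yields the required isomorphism. ∎

## 5. Skein categories: proof of Theorem B

In this section $\eta$ stays fixed while $N$ varies, so $SL_N$ has quantum parameter $\eta^N$. Let $V$ be its vector representation. The category $\mathrm{Rep}_qSL_N$ is $\mathbb Z/N$-graded, with $V$ in degree $1$, and its degree-zero part is $\mathrm{Rep}_qPGL_N$.

### 5.1. The algebras $\widetilde E$

Fix a point $*$ in the disc, and let $\zeta^N=1$. Let $\mathcal C^\zeta$ be the $SL_N$ skein category of $T^2\setminus\{*\}$, with the extra relation that pushing a strand of degree $d$ across $*\times[0,1]$ multiplies it by $\zeta^{\pm d}$. Thus $\mathcal C^1=\mathrm{SkCat}_{SL_N}(T^2)$. These twistings are those described in [Jo].

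The category $\mathcal C^\zeta$ is the orthogonal sum of the subcategories $\mathcal C_n^\zeta$ of objects of degree $n\in\mathbb Z/N$. Morphisms are graded by their homology class in $(\mathbb Z/N)^2$. For $n\ge1$, put
$$E=E(N,n,\zeta)=\mathrm{End}_{\mathcal C^\zeta}(V^{\otimes n}),\qquad \widetilde E=\bigoplus_{a\in\mathbb Z^2}E_{a\bmod N}\otimes z^a,\qquad z^az^{a'}=\eta^{\langle a,a'\rangle}z^{a+a'}.$$
We mark $\widetilde E$ using the Dehn twists on $E$ and $z^a\mapsto z^{\tau_ia}$.

The quantum torus spanned by the $z^a$ is the $n$-point $GL_1$ skein algebra of the punctured torus, with crossing factor $\eta$. So a framed oriented tangle, evaluated in both theories, gives an element of $\widetilde E$. These elements satisfy the HOMFLY relation with $t^{1/2}=\eta^N$, and kinks and trivial circles are scalars.

Place the $n$ points and $*$ on the diagonal of the torus. Let $T_i$ be the elementary braids. Let $X_i$ and $Y_i$ carry the $i$th point around the two coordinate circles, oriented as in §2.1.

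Conjugation by $\pi^n=(Y_1\cdots Y_n)^{-1}$ drags $X_i$ once across $*$. In the $GL_1$ factor this multiplies $X_i$ by $\eta^{2n}$, since there $\pi X_i\pi^{-1}=\eta^2X_i$. In $E$ it multiplies $X_i$ by $\zeta^{-1}$; this fixes our sign convention. So pushing a strand across $*$ multiplies by $p^{\pm1}$, where
$$p=\zeta\eta^{-2n},\qquad t=\eta^{2N},\qquad p^Nt^n=1.$$
Braids in the punctured torus modulo these relations form the DAHA [MS]. We obtain a graded homomorphism
$$\rho:\mathbb H_n(p,t)\to\widetilde E .$$

The Dehn twist parallel to the $X$-loops fixes the $X_i$ and $T_1,\dots,T_{n-1}$, and sends $\pi$ to a multiple of $X_1\pi$. The other twist is its conjugate by the half-turn of $T^2\times[0,1]$ about the diagonal, which induces $\iota$. So $\rho$ is marked, up to rescaling.

**Proposition 5.1.** *The map $\rho$ is surjective, and $Z(\ker\rho)\subset W$. Hence $\widetilde E$ is either zero or $Q(N,n;p,t)$.*

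*Proof.* The algebra $E$ is spanned by webs with $N$-valent sources and sinks [Si]. These occur in equal numbers, and a source next to a sink is a multiple of $\epsilon_N$. So tangles span $E$. The closures of $\epsilon_N$ along the oriented coordinate circles are nonzero multiples of $z^{(\pm N,0)}$ and $z^{(0,\pm N)}$. So tangles span $\widetilde E$.

To see that tangles lie in $\mathrm{im}\,\rho$, we adapt an argument of [MS]. Induct on the number $c$ of crossings in the projection to $T^2$. By the HOMFLY relation and induction, we may change crossings modulo $\mathrm{im}\,\rho$. This turns a tangle into a scalar times a product of a braid and of knots, each knot accompanied by $n$ vertical strands and having at most $c$ crossings. This settles tangles without closed components, and leaves the case of one knot $k$.

Passing $k$ through a vertical strand produces an extra term with no closed component and at most $c$ crossings. So this move is also allowed modulo $\mathrm{im}\,\rho$. Translating $k$ around a loop $a$ in the torus now gives
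$$\bigl(1-p^{\pm\langle[k],a\rangle}\bigr)k\in\mathrm{im}\,\rho .$$
This suffices if $[k]\ne0$. If $[k]=0$, the projection is null-homotopic in $T^2$. It can then be reduced to a small circle by isotopies and Reidemeister moves that never increase the number of crossings [GS]. Modulo $\mathrm{im}\,\rho$, each move changes $k$ by a scalar. This proves surjectivity.

For the second assertion, close $\epsilon_r$ along a curve parallel to the $X$-loops, between points $i$ and $i+1$. Regard these closures as elementary symmetric functions, and let $P_k^{(i)}$ be the corresponding power sums. Extend to all $i\in\mathbb Z$ by conjugating with $\pi$. Morton's identity for moving a power sum through a strand [Mor, Theorem 4.2] says that
$$P_k^{(i)}-P_k^{(i-1)}=\delta\,(t^k-1)(\alpha X_i)^k\qquad(k\ge1).$$
The sign $\delta$ and the constant $\alpha\ne0$ depend only on conventions. Also $P_k^{(i+n)}=p^{-k}P_k^{(i)}$. Summing over a period shows that $P_k^{(i)}\in\rho(R)$.

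Evaluate at $x\in Z(\ker\rho)$. Since $\epsilon_r$ vanishes on $V^{\otimes r}$ for $r>N$, the numbers $\alpha^{-k}P_k^{(i)}(x)$ are the power sums of a finite multiset $\lambda^{(i)}\subset K^\times$. We have
$$\lambda^{(i)}-\lambda^{(i-1)}=\delta\bigl(\{tx_i\}-\{x_i\}\bigr),\qquad \lambda^{(i+n)}=p^{-1}\lambda^{(i)}.$$
Taking products gives $t^{\delta n}=p^{-|\lambda^{(0)}|}$, so $\delta=1$.

For $y\in K^\times$, the multiplicity of $y$ in $\lambda^{(i)}$ is nonnegative and vanishes for large $|i|$. It rises when $tx_i=y$ and falls when $x_i=y$. Matching the $k$th rise with the $k$th fall defines $\sigma\in\widehat S_n$ with $\sigma(i)>i$ and $x\in W_\sigma$. ∎

**Corollary 5.2.** *The object $V^{\otimes n}$ generates $\mathcal C_n^\zeta$. For $n>N$, the algebras $\widetilde E(N,n,\zeta)$ and $\widetilde E(N,n-N,\zeta)$ are marked equivalent.*

*Proof.* Since $\bigwedge^NV$ is trivial, the second algebra is the $\epsilon_N$-corner of the first. This idempotent is full by Propositions 5.1, 3.2 and 3.3(1). Every object of degree $n$ is a summand of a sum of objects $V^{\otimes(n+jN)}$, which gives generation. ∎

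For $\zeta=1$, the generation statement is due to [GJV2].

### 5.2. From $\widetilde E$ to $E$

**Lemma 5.3.** *Let $N=fk\ell$. Suppose $\widetilde E$ is marked equivalent to $\mathbb S_f(\eta^{-2f\ell^2},1)$, with degrees multiplied by $\ell$. Then $E$ is equivariantly Morita equivalent to $A_{f,k}(\eta^{\ell^2})\rtimes S_f$. The equivalence is graded, with $m_u$ in degree $\ell|u|\bmod N$.*

*Proof.* The spherical algebra consists of the $S_f$-invariants in the quantum torus on $(\mathbb Z^2)^f$ with product
$$m_um_v=\eta^{f\ell^2\sum_i\langle u_i,v_i\rangle}m_{u+v}.$$
After rescaling, its marking is $m_u\mapsto m_{\tau_iu}$.

In every algebra in the chain of equivalences, multiply the product of elements of degrees $a,a'$ by $\eta^{-\langle a,a'\rangle}$. This preserves marked equivalences. The product on the quantum torus becomes $m_um_v=\eta^{\ell^2\omega(u,v)}m_{u+v}$. In $\widetilde E$, the elements $z^{Na}$ become central units, and setting them equal to $1$ gives $E$.

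Morita equivalence identifies centres. Units in a quantum torus are scalar multiples of monomials. By $S_f$-invariance and degree, $z^{Na}$ therefore corresponds to $\psi(a)m_{(ka,\dots,ka)}$ for a character $\psi$ of $\mathbb Z^2$. By equivariance, $\psi$ is $SL_2(\mathbb Z)$-invariant, hence trivial. Now pass to the quotients, and use the fullness of the averaging idempotent of $S_f$. ∎

Take $n=N$ and $\zeta$ of order $\ell$, and put $f=N/\ell$. Then $pt=\zeta$ and $p^\ell=\eta^{-2f\ell^2}$. Propositions 5.1 and 3.3(3), with Lemma 5.3, give
$$E(N,N,\zeta)\sim A_{f,1}(\eta^{\ell^2})\rtimes S_f,\qquad\text{provided }E(N,N,\zeta)\ne0.\tag{7}$$

**Lemma 5.4.** *Every $E(N,n,\zeta)$ is nonzero.*

*Proof.* The empty skein in $\mathcal C^1$ is nonzero, as one sees by embedding $T^2\times[0,1]$ in a ball. So (7) applies for $\zeta=1$.

For the general case we use the symmetry of $T^3$, as in [GJV2]. Let $\mathcal M$ be the skein module of $T^3$, twisted by $\zeta$ along a coordinate circle $c$. It is graded by $H_1(T^3;\mathbb Z/N)$. Cutting along a torus transverse to $c$ shows that its part of degree $nc$ is spanned by closures of endomorphisms in $\mathcal C_n^\zeta$. By Corollary 5.2, it suffices to show that this part is nonzero.

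Cut instead along a torus containing $c$. In the gluing description of a skein module [GJS], the relations move morphisms across the cut. Here a morphism of degree $a$ acquires the factor $\psi(a)=\zeta^{\pm\langle c,a\rangle}$. So $\mathcal M$ is $HH_0(\mathcal C^1)$ twisted by the grading automorphism $\psi$. By (7), we need a $\psi$-twisted trace on $A_{N,1}(\eta)\rtimes S_N$ that is nonzero in degree $nc$.

Let $w$ be an $N$-cycle. Then $1-w$ is injective on $\Lambda_{N,1}$, and $u\mapsto|u|$ identifies its cokernel with $(\mathbb Z/N)^2$. So there is a nonzero function $F$, supported on $|u|=nc$, with $F(u+(1-w)v)=\psi(|v|)F(u)$. It satisfies
$$F(wu)=\psi(nc)^{-1}F(u)=F(u),$$
so it is invariant under the centralizer of $w$. Lemma 4.1 and (6) give the required trace. ∎

### 5.3. The group $SL_N$

Take $\zeta=1$, so that $(p,t)=(\eta^{-2n},\eta^{2N})$. By Proposition 5.1 and Lemma 5.4, $\widetilde E(N,n,1)$ is the simple algebra $Q(N,n;p,t)$. Every nonzero idempotent in it is full.

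Its marked equivalence class is unchanged by $(N,n)\to(N,n-N)$, by Corollary 5.2. It is unchanged by $(N,n)\to(N-n,n)$, by Proposition 3.3(2), since $pt=\eta^{2(N-n)}$.

Euclid's algorithm ends at $(f,f)$ with $f=\gcd(N,n)$. There Proposition 3.3(3) gives $\mathbb S_f(\eta^{-2f},1)$. Lemma 5.3 and Corollary 5.2 now give
$$\mathcal C_n^1\sim A_{f,N/f}(\eta)\rtimes S_f .$$
There are $\varphi(k)$ residues $n$ with $N/f=k$. This proves the first equivalence of Theorem B.

### 5.4. The group $PGL_N$

We use the following description of morphism spaces [BBJ, Co, GJS]. Let $\mathcal O=\bigoplus_UU^*\otimes U$, summed over simple objects, be the reflection equation algebra, with counit $\varepsilon$. Let $\mathcal D\cong\mathcal O\otimes\mathcal O$ be the internal skein algebra of the punctured torus. The boundary annulus gives a homomorphism $\mathcal O\to\mathcal D$, and
$$\mathrm{Hom}_{\mathrm{SkCat}_G(T^2)}(U,U')=\mathrm{Hom}_{\mathrm{Rep}_qG}\bigl(U,\,U'\otimes(\mathcal D\otimes_{\mathcal O}K_\varepsilon)\bigr).$$
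The tensor product over $\mathcal O$ imposes the relations that push strands across the puncture. For $G=SL_N$, replacing $\varepsilon$ by the character $\varepsilon_\zeta$, equal to $\zeta^j\varepsilon$ on the degree-$j$ part $\mathcal O_j$, therefore gives $\mathcal C^\zeta$.

For $PGL_N$, the algebras are $\mathcal O_0$ and the part $\mathcal D_0=\mathcal O_0\otimes\mathcal O_0$ of homological degree zero. All of $\mathcal O$ maps into $\mathcal D_0$, because the boundary is null-homologous.

Since the unit object is a summand of $U\otimes U^*$, we can write $1=\sum b_ic_i$ with $b_i\in\mathcal O_j$ and $c_i\in\mathcal O_{-j}$. Any $a\in\mathcal O_j\cap\ker\varepsilon$ then equals $\sum b_i(c_ia)$, so it lies in $\mathcal O\cdot(\mathcal O_0\cap\ker\varepsilon)$. Hence $\mathcal O\otimes_{\mathcal O_0}K_\varepsilon=\bigoplus_\zeta K_{\varepsilon_\zeta}$, and
$$\mathcal D_0\otimes_{\mathcal O_0}K_\varepsilon=\bigoplus_{\zeta^N=1}\mathcal D_0\otimes_{\mathcal O}K_{\varepsilon_\zeta}.$$
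So the natural equivariant functor $\mathrm{SkCat}_{PGL_N}(T^2)\to\prod_\zeta\mathcal C_0^\zeta$ identifies morphisms in the source with morphisms of homological degree zero in the target.

The object $V^{\otimes N}$ generates each $\mathcal C_0^\zeta$ and has automorphisms of every homological degree. It therefore also generates using only degree-zero morphisms. Thus
$$\mathrm{SkCat}_{PGL_N}(T^2)\sim\prod_\zeta E(N,N,\zeta)_0 .$$

Let $h\in H$ act on $E_a$ by $\exp(2\pi i\langle h,a\rangle/N)$. Then $E_0$ is the corner of $E\rtimes H$ at the averaging idempotent of $H$. This idempotent is full, because $E$ has units in every degree. The graded equivalence (7) passes to smash products with $H$. There are $\varphi(k)$ roots $\zeta$ of order $k$, so the second equivalence of Theorem B follows. ∎

## 6. Counting: proof of Theorem A

By Theorem B and Proposition 4.2, both skein dimensions equal
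$$\sum_{fk=N}\varphi(k)\,\Delta(f,k).\tag{8}$$

Let $w\in S_f$ have cycle lengths $\lambda_i$. Eliminating all but one coordinate in each cycle, as in [BJVV], gives
$$(\mathbb Z^2)^f/(1-w\gamma)(\mathbb Z^2)^f\cong\bigoplus_i\mathbb Z^2/(1-\gamma^{\lambda_i})\mathbb Z^2.\tag{9}$$
The centralizer of $w$ acts by powers of $\gamma$ on each summand and by permuting summands of equal length. The diagonal vector $(a,\dots,a)$ maps to $\bigl((1+\gamma+\dots+\gamma^{\lambda_i-1})a\bigr)_i$.

The map $y\mapsto(1-\gamma^j)y$ identifies $\pi_0\mathrm{Fix}(\gamma^j)$ with the torsion of $\mathbb Z^2/(1-\gamma^j)\mathbb Z^2$. So the $S_f$-orbits of pairs consisting of $w$ and a torsion element of (9) form the set $\mathcal B_f$. Adding diagonal vectors that represent torsion classes of $\mathbb Z^2/(1-\gamma)\mathbb Z^2$ is the translation action of $C$. To compute $\Delta(f,k)$, we must divide (9) by $k$ times the diagonal before taking torsion.

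**Case $b=1$.** Here $\mathbb Z^2/(1-\gamma)\mathbb Z^2=C$ is finite. Taking torsion commutes with dividing by a finite subgroup, so $\Delta(f,k)=|\mathcal B_f/kC|$. This gives (1).

**Case $b=2$.** Here $\gamma$ is conjugate to $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ with $m\ne0$. We have $\mathcal N_j=\mathbb Z/mj$, and the generator of $C=\mathbb Z/m$ acts by adding $j$.

An element of (9) is a tuple $(a_i,a_i')\in\mathbb Z/m\lambda_i\oplus\mathbb Z$. We divide by $k(\lambda_i,0)_i$ and $k\bigl(m\binom{\lambda_i}2,\lambda_i\bigr)_i$. A class is torsion exactly when $a_i'=r\lambda_i$ for a single $r\in\mathbb Q$. The second relation lets us normalize $0\le r<k$.

There are $k\varphi(d)$ such $r$ with denominator $d$. For each of them, $\lambda_i=d\mu_i$ for a partition $\mu$ of $f/d$. The centralizer changes $a_i$ by multiples of $ma_i'$, and $\gcd(\lambda_i,a_i')=\mu_i$. So only $a_i\in\mathbb Z/m\mu_i=\mathcal N_{\mu_i}$ remains. The first relation is then translation by $kdC$. Therefore, with $b=2$,
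$$\Delta(f,k)=\sum_{d\mid f}k^{b-1}\varphi_{b-1}(d)\,|\mathcal B_{f/d}/kdC|.\tag{10}$$

**Case $b=3$.** Here $\gamma=1$. The torsion classes are the $(\lambda_ir)_i$ with $r\in(\mathbb Q/k\mathbb Z)^2$ of denominator $d$ dividing every $\lambda_i$. There are $k^2\varphi_2(d)$ such $r$ for each $d$, and the centralizer fixes them. So (10) holds again.

In the last two cases, (1) follows from (8), (10) and the identity
$$\sum_{kd=h}\varphi(k)\,k^{b-1}\varphi_{b-1}(d)=\varphi_b(h).$$
This identity holds because the Dirichlet series of $\varphi_b$ is $\zeta(s-b)/\zeta(s)$, where $\zeta$ now denotes the Riemann zeta function.

**Formula (2).** Let $\gamma$ be hyperbolic. An element of $\mathcal N_j$ is a periodic orbit of some length $d\mid j$. Record it by placing a part $j/d$ at each of its points. This identifies $\mathcal B_f$ with the set of $\gamma$-invariant functions from $T^2$ to partitions, of total size $f$.

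Such a function is fixed by an element $x\in C$ of order $o$ exactly when it descends to the torus $T^2/\langle x\rangle$, where it has total size $f/o$. The induced automorphism of that torus has the same trace as $\gamma$, hence the same number of orbits of each length. So $x$ has $|\mathcal B_{f/o}|$ fixed points on $\mathcal B_f$ if $o\mid f$, and none otherwise.

Since $h\cdot\mathrm{ord}(hx)=\mathrm{lcm}(h,\mathrm{ord}\,x)$, Burnside's lemma turns (1) into
$$\frac1{|C|}\sum_{h\mid N}\varphi(h)\sum_{x\in C,\ Nx=0}\bigl|\mathcal B_{N/\mathrm{lcm}(h,\mathrm{ord}\,x)}\bigr| .$$
Finally, $|C|=|\mathrm{tr}\,\gamma-2|$ and $H^1(M_\gamma;\mathbb Z/N)\cong\mathbb Z/N\oplus\{x\in C:Nx=0\}$. Together with $|\mathcal B_f|=\dim\mathrm{Sk}_{GL_f}(M_\gamma)$ from [BJVV], this gives (2). ∎
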